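\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mi}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
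\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Closed finite gap curves with prescribed conserved quantities]{Closed finite gap curves with prescribed conserved quantities in space forms of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.} 53A04, 37K10, 53C35. December 2026.}

\begin{document}

\begin{abstract}
We prove that closed finite gap curves are $W^{k,2}$-dense, for $2\le k\le\infty$, among the closed unit speed curves in real space forms of any dimension and signature, and in the complex, quaternionic and octonionic space forms. They remain dense on every level set, singular or not, of the length, the holonomy and finitely many conserved quantities of the hierarchy. The monodromy can at the same time be interpolated at finitely many spectral values.
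\end{abstract}

\maketitle

\section*{Introduction}

Unit speed curves in a space form carry a hierarchy of commuting flows. In terms of the curvature vector in a parallel frame this is the vector modified Korteweg--de Vries (mKdV) hierarchy \cite{LP,SW}, which has an analogue in symmetric spaces \cite{Anco}. In dimension three the Hasimoto map \cite{Has} embeds it in the focusing nonlinear Schr\"odinger (NLS) hierarchy. The curves at which the flows span only a finite-dimensional space are the finite gap curves. Grinevich \cite{Gri} approximated smooth closed curves in $\R^3$ by closed finite gap curves. Klein and Kilian \cite{KK1,KK2} proved $W^{2,2}$-density in $\R^n$, $\mathbb S^n$ and $\mathbb H^n$ for $n=2,3$, and for $n=3$ they kept the total torsion fixed. We remove the restriction on the dimension, and we show that any finite number of conserved quantities can be kept as well.

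\medskip
\textbf{Theorem.} Let $\E$ be a real space form of any dimension and signature, or a complex, quaternionic or octonionic space form. Let $k\in\{2,3,\dots,\infty\}$ and let $m\le 2k-3$ be finite. Then every closed unit speed $W^{k,2}$-curve $\gamma$ in $\E$ is the $W^{k,2}$-limit of closed finite gap curves which have the same length, the same holonomy and the same conserved quantities up to order $m$ as $\gamma$. Their monodromies can moreover be made to agree with that of $\gamma$, to any given order, at any finite set of spectral values.
\medskip

In a real space form the holonomy is that of the normal bundle, and so generalises the total torsion. The conserved quantity of order one is the elastic energy. No genericity is assumed of $\gamma$. The next energy after order $2k-3$ is not defined on $W^{k,2}$, and for smooth curves one cannot keep all the energies at once (Remark~\ref{R:sharp}). To our knowledge the assertions on the conserved quantities and on the monodromy are new already for $\R^2$ and $\R^3$. There they imply that all branch points of the spectral curve in a given disc can be left in place (Corollary~\ref{C:branch}).

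For $2\times2$ systems without constraints, the density of finite gap potentials is known in many function spaces, see \cite{GK,DM} and the references there. From that work we borrow Mityagin's idea, described in \cite{DM}, of closing the high gaps by a contraction which adjusts the high Fourier modes. We apply it to the gauge transformation of Drinfeld and Sokolov \cite{DS}, so that no control of the spectral curve is needed.

The main difficulty lies in the constraints. In dimension three the closing conditions can degenerate only at a finite gap curve \cite[Lemma~4.3]{KK2}. This fails in higher dimensions: with fixed holonomy they degenerate, for instance, at every plane curve in $\R^4$. We show that a degeneracy of the constraints either forces the curve to be of finite gap, or has a second variation of infinite index. The second alternative is a version, in all orders, of the Goh condition of control theory. An argument of Agrachev and Sarychev \cite{AS}, see also \cite[Chapter~20]{ASbook}, then gives regular points nearby on the same level set.

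Section~1 describes frames and holonomy. Section~2 characterises finite gap potentials and defines the conserved quantities. In Section~3 we correct families of potentials to families of finite gap potentials. Section~4 computes the first and second variation of the constraints, and Section~5 proves the theorem.

\section{Extended frames of curves}

A \emph{space form} is a connected, geodesically complete manifold $\E$ of dimension $n\ge2$ of one of two kinds. Either it is pseudo-Riemannian of constant curvature (a \emph{real} space form), or it is Riemannian and locally isometric to a complex, quaternionic or octonionic projective or hyperbolic space. It need not be simply connected or orientable.

We recall the structure of these spaces, see \cite{Wolf}. Write the universal cover as $G/K$, where $G$ is its full isometry group. Let $\fk$ be the Lie algebra of $K$ and $\fp$ the tangent space at the base point. There are a real semisimple Lie algebra $\fg=\fk\oplus\fp$ and a number $c\in\R$ such that the Lie algebra of $G$ arises from $\fg$ by multiplying the bracket $\fp\times\fp\to\fk$ by $c$. For a real space form of signature $(n_+,n_-)$ we take $\fg=\mathfrak{so}(n_++1,n_-)$, and $c$ is the curvature. In the other cases we take $\fg$ compact. The spaces $\fk$ and $\fp$ are the $\pm1$-eigenspaces of an involution $\sigma$ of $\fg$. The group $K$ acts on $\fg$ by automorphisms and on $\fp$ faithfully. The metric on $\fp$ is the restriction of a multiple $\langle\cdot,\cdot\rangle$ of the Killing form.

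Fix $A\in\fp$ with $\langle A,A\rangle=\pm1$. All curves will have \emph{unit speed} in the sense that $\langle\gamma',\gamma'\rangle=\langle A,A\rangle$; thus null curves are not considered. The group $K$ is transitive on $\{x\in\fp\mid\langle x,x\rangle=\langle A,A\rangle\}$. The map $\ad A$ is semisimple, so $\fg$ is the orthogonal direct sum of its kernel $\fz$ and its image $\fn$, and $[\fz,\fn]\subset\fn$. We write $x=x^\fz+x^\fn$ and $J=\ad A|_\fn$. With $\fm=\fz\cap\fk$ and $\fq=\fn\cap\fk$ we have
\begin{equation}\label{eq:rankone}
\fz=\R A\oplus\fm,\qquad \fn=\fq\oplus J\fq,\qquad \fp=\R A\oplus J\fq .
\end{equation}
Let $K_A\subset K$ be the stabiliser of $A$.

\begin{lemma}\label{L:frame}
Let $k\in\{2,3,\dots,\infty\}$. A unit speed $W^{k,2}_{\rm loc}$-curve $\tilde\gamma:\R\to G/K$ has a lift $\Psi:\R\to G$ with
\[
\Psi^{-1}\Psi'=A+q,\qquad q\in W^{k-2,2}_{\rm loc}(\R,\fq),
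\]
which is unique up to a constant right factor in $K_A$. Conversely, $q$ and $\Psi(0)$ determine a unit speed $W^{k,2}_{\rm loc}$-curve, which depends continuously on $q$.
\end{lemma}

\begin{proof}
The map $g\mapsto g_*A$ makes $G$ a principal $K_A$-bundle over the unit tangent bundle, and the $\fm$-component of the Maurer--Cartan form is a connection on it. The required lifts are the horizontal lifts of $\tilde\gamma'$. Conversely, the solution $\Psi\in W^{k-1,2}_{\rm loc}$ depends continuously on $q$, and its projection satisfies $\tilde\gamma'=\Psi_*A$.
\end{proof}

Let $\gamma$ be a closed curve of length $T$ in $\E$. Its lift satisfies $\tilde\gamma(t+T)=\tau\tilde\gamma(t)$ for a deck transformation $\tau\in G$. By uniqueness there is $H\in K_A$ with
\begin{equation}\label{eq:holonomy}
\Psi(t+T)\,H=\tau\,\Psi(t).
\end{equation}
We call $H$ the \emph{holonomy} and $q$ the \emph{potential} of $\gamma$. In a real space form $\Psi$ is a parallel frame, $q$ is the curvature vector, and $H^{-1}$ is the parallel transport around $\gamma$ in the normal bundle.

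We write $H$ also for the induced automorphism of $\fg$. By \eqref{eq:holonomy} the potential is \emph{$H$-periodic}, that is, $q(t+T)=Hq(t)$. From now on $T$ and $H$ are fixed, and $\cP^s$ denotes the space of $H$-periodic maps in $W^{s,2}_{\rm loc}(\R,\fq)$, for $s\in\{0,1,\dots,\infty\}$. Such maps grow at most exponentially. Convolution with Gaussians therefore approximates them in $\cP^s$ by \emph{entire} potentials, meaning potentials which extend holomorphically to all $t\in\C$.

The \emph{extended frame} $F(t,\lambda)\in\mathrm{Aut}(\fg^\C)$ and the \emph{monodromy} $M$ of $q\in\cP^0$ are defined for $\lambda\in\C$ by
\[
\alpha=\lambda A+q,\qquad F'=F\ad\alpha,\qquad F(0,\lambda)=1,\qquad M(\lambda)=F(T,\lambda)H .
\]
A translation of $t$ conjugates $M(\lambda)$.

\section{The spectral curve and the conserved quantities}

The \emph{spectral curve} of $q$ is $\Sigma=\{(\lambda,\mu)\mid\det(\mu-M(\lambda))=0\}$. A \emph{Killing field} is a locally absolutely continuous solution $\xi(t,\lambda)$ of $\xi'=[\xi,\alpha]$. Equivalently, $F\xi$ does not depend on $t$.

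Put $\vartheta(z)=(1-e^{-z})/z$ and $Lw=w'+\lambda[A,w]$. Replacing a frame $F$ by $Fe^{\ad w}$ changes its connection form $\lambda A+\beta$ into
\begin{equation}\label{eq:gauge}
(\lambda A+\beta).e^w=\lambda A+e^{-\ad w}\beta+\vartheta(\ad w)\,Lw ,
\end{equation}
and changes a Killing field $\xi$ into $e^{-\ad w}\xi$.

We call a series $x=\sum x_j\lambda^j$ with coefficients in $\fg$ \emph{twisted} if $\sigma x_j=(-1)^jx_j$, and \emph{anti-twisted} if $\sigma x_j=-(-1)^jx_j$. We denote its polynomial part by $x_+$ and its coefficient of $\lambda^{-1}$ by $\res x$. If a formal Laurent series $\Xi$ in $\lambda^{-1}$ is a Killing field, then
\begin{equation}\label{eq:plus}
\Xi_+'=[\Xi_+,\alpha]+[\res\Xi,A].
\end{equation}

For $q\in\cP^\infty$ there are unique formal series $w=\sum_{j\ge1}w_j\lambda^{-j}$ with values in $\fn$ and $h=\sum_{j\ge1}h_j\lambda^{-j}$ with values in $\fz$ such that
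\begin{equation}\label{eq:DS}
\alpha.e^w=\lambda A+h ,
\end{equation}
compare \cite{DS}. Indeed, by \eqref{eq:gauge} the coefficient of $\lambda^{-j}$ on the left, for $j\ge0$, is $Jw_{j+1}$ plus terms involving only $q,w_1,\dots,w_j$. In particular $w_1=-J^{-1}q$. If $q^{(i)}$ is given the weight $i+1$, then $w_j$ and $h_j$ are differential polynomials in $q$ of weight $j$ and $j+1$. By uniqueness $w$ and $h$ are twisted and $H$-periodic.

The series $Q=e^{\ad w}A$ is a formal Killing field, and the flows of the hierarchy are
\[
X_j(q)=[\res(\lambda^jQ),A],\qquad j\ge0 .
\]
Those with odd $j$ are $\fq$-valued; $X_1=q'$, and $X_3$ is the mKdV flow. A potential $q$, and any curve belonging to it, is of \emph{finite gap} if $q$ is smooth and the $X_j(q)$ span a finite-dimensional space.

\begin{proposition}\label{P:fg}
For $q\in\cP^0$ the following are equivalent.
\begin{itemize}
\item[(i)] $q$ is of finite gap.
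\item[(ii)] Near every $t\in\R$ there is a Killing field which is a polynomial in $\lambda$ with leading coefficient $A$.
\item[(iii)] $q$ is smooth, and near every $t\in\R$ there is a smooth Killing field which is holomorphic at $\lambda=\infty$ with value $A$ there.
\end{itemize}
In this case $w$ and $h$ converge for large $|\lambda|$, and the normalisation of $\Sigma$ has finite genus.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Choose a monic polynomial $p=\sum p_j\lambda^j$ with $\sum p_jX_j=0$. By \eqref{eq:plus}, $(pQ)_+$ is a Killing field.

(ii)$\Rightarrow$(iii). Let $\xi$ be such a field, of degree $d$. The coefficient of $\lambda^d$ in $\xi'=[\xi,\alpha]$ gives $q=\xi_{d-1}^\fn$, where $\xi_{-1}=0$. So $\xi$ solves an autonomous polynomial differential equation, and $\xi$ and $q$ are smooth. Now take $\lambda^{-d}\xi$.

(iii)$\Rightarrow$(i). The map $\fn^\C\times\fz^\C\to\fg^\C$, $(\hat w,z)\mapsto e^{\ad\hat w}z$, is biholomorphic near $(0,A)$. Near $\lambda=\infty$ we may thus write the Killing field as $e^{\ad\hat w}z$, and then $z'=[z,\alpha.e^{\hat w}]$. The $\fn$-component of this equation is $[z,(\alpha.e^{\hat w})^\fn]=0$. Since $\ad z$ is invertible on $\fn^\C$ for $z$ near $A$, we get $(\alpha.e^{\hat w})^\fn=0$. Hence $w$ is the Taylor series of $\hat w$. By compactness and periodicity there is $R$ such that $w$ and $h$ are holomorphic on $R<|\lambda|\le\infty$ for all $t$.

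Put $g=e^{\ad w}$ and solve $Z'=Z\ad h$ with $Z(0)=1$. Then $Z$ is holomorphic on the same domain and commutes with $\ad A$, and
\begin{equation}\label{eq:factor}
F(t)g(t)=g(0)\,e^{\lambda t\ad A}Z(t),\qquad M=g(0)\,e^{\lambda T\ad A}Z(T)H\,g(0)^{-1}.
\end{equation}
So the eigenvalues of $M$ are exponentials times convergent Puiseux series in $\lambda^{-1}$. The normalisation of $\Sigma$ therefore has finitely many branch points over $\C$, and so has finite genus.

Let $\mathcal C$ be the sheaf on $\C\mathrm P^1$ of holomorphic $\fg^\C$-valued germs $x$ which vanish at $\infty$ and satisfy $Mx=x$ elsewhere. On the eigenspace of $\ad A$ for an eigenvalue $a\neq0$, the determinant of $e^{\lambda Ta}Z(T)H-1$ tends to $\pm1$ along a ray, so it does not vanish identically. Hence for $|\lambda|>R$ the condition $Mx=x$ says that $g(0)^{-1}x$ lies in $\fz^\C$ and is fixed by $Z(T)H$. This condition is holomorphic at $\infty$. Thus $\mathcal C$ is coherent, and $H^1(\C\mathrm P^1,\mathcal C)$ is finite-dimensional.

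For a polynomial $p$, the product $pQ(0)$ is a section of $\mathcal C$ over $R<|\lambda|<\infty$. For all $p$ in a subspace of finite codimension it therefore splits as $x_0-x_\infty$, with sections $x_0$ over $\C$ and $x_\infty$ over $R<|\lambda|\le\infty$. Then $pQ(t)=F(t)^{-1}x_0-F(t)^{-1}x_\infty$. The first term is entire. By \eqref{eq:factor} we have $F(t)^{-1}x_\infty=g(t)Z(t)^{-1}g(0)^{-1}x_\infty$, which vanishes at $\infty$. So $(pQ)_+=F^{-1}x_0$ is a Killing field, and \eqref{eq:plus} gives $\sum p_jX_j=0$.
\end{proof}

We turn to the conserved quantities. Fix $\chi\in C_c^\infty((-T/2,0))$ with $\int\chi=1$. For smooth $q$, successive integration gives a unique twisted $\fz$-valued series $\psi=\sum_{j\ge1}\psi_j\lambda^{-j}$ with
\begin{equation}\label{eq:psi}
\vartheta(\ad\psi)\,\psi'=h,\qquad \int\chi\,\psi\,dt=0 .
\end{equation}
Thus $f=\exp\psi$ solves $f^{-1}f'=h$, where products of exponentials are given by the Campbell--Hausdorff formula. Since $h$ is $H$-periodic, the \emph{formal monodromy}
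\[
\cM(q)=\exp(\psi(t+T))\,\exp(-H\psi(t))
\]
is independent of $t$. Another normalisation of $f$ only conjugates $\cM H$. Let $\fl_m$ be the nilpotent Lie algebra of twisted series in $\lambda^{-1}\fz[[\lambda^{-1}]]$ modulo $\lambda^{-m-1}$, and let $\exp\fl_m$ be its simply connected group. By the \emph{conserved quantities up to order $m$} we mean the truncation $\cM_m(q)\in\exp\fl_m$. They include the \emph{energies} $E_j$ with odd $j\le m$, the Hamiltonians of the hierarchy, because
\[
\langle\log\cM,A\rangle=\sum_{j\ \rm odd}E_j\lambda^{-j},\qquad E_j=\int_0^T\langle h_j,A\rangle\,dt,\qquad E_1=\frac12\int_0^T\langle q,q\rangle\,dt .
\]
The remaining, $\fm$-valued components are in general non-local.

\begin{remark}\label{R:three}
For $\R^3$, $\mathbb S^3$ and $\mathbb H^3$ we have $\fg=\mathfrak{su}_2\oplus\mathfrak{su}_2$. The two components of $\alpha$ are the NLS Lax matrices of the Hasimoto curvature at $\lambda$ and $-\lambda$. The first components of the $X_j$ are the NLS flows, so our notion of finite gap is that of \cite{KK1,KK2}. The holonomy is the rotation given by the total torsion. The algebra $\fz$ is abelian, and $\log\cM=\int_0^Th\,dt$ is the generating series of all NLS Hamiltonians. In dimension two, $\fg=\mathfrak{su}_2$ and $\alpha$ is the NLS Lax matrix of the real curvature.
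\end{remark}

To pass to potentials of finite regularity we use that multiplication is continuous as a map
\begin{equation}\label{eq:mult}
W^{a,2}_{\rm loc}\times W^{b,2}_{\rm loc}\to W^{b,2}_{\rm loc}\qquad\text{for integers } a\ge\max(1,|b|).
\end{equation}
This follows from the Leibniz rule for $b\ge0$, and by duality for $b<0$.

\begin{lemma}\label{L:rough}
Let $s<\infty$ and $\cW_j=W^{s+1-j,2}_{\rm loc}$. Give $w_i$ and $\psi_i$ the weight $i$. Then every polynomial of weight $j\le2s+1$ in these coefficients extends to a continuous polynomial map $\cP^s\to\cW_j$. For $m\le2s+1$, $\log\cM_m$ extends to a continuous polynomial map $\cP^s\to\fl_m$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult} and the inclusion $L^1_{\rm loc}\subset W^{-1,2}_{\rm loc}$, multiplication $\cW_i\times\cW_j\to\cW_{i+j}$ is continuous for $i,j\ge1$ with $i+j\le2s+2$. As $q^{(i)}\in\cW_{i+1}$, a differential polynomial of weight $j\le 2s+2$ is continuous with values in $\cW_j$. By \eqref{eq:psi} and induction, $\psi_j'\in\cW_{j+1}$, and hence $\psi_j\in\cW_j$, depend continuously and polynomially on $q$ for $j\le2s+1$. Finally, the coefficient of $\lambda^{-j}$ in $\log\cM$ is a constant function, given by a polynomial of weight $j$ in the $\psi_i(t+T)$ and $\psi_i(t)$.
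\end{proof}

\section{Finite gap corrections}

In this section we add a small term to an entire potential so that condition (iii) of Proposition~\ref{P:fg} holds.

Choose $\Theta\in\mathrm{End}(\fg^\C)$, a polynomial in $H$, with $e^{T\Theta}=H$. It commutes with $\ad A$. For $R\ge1$ consider the Banach space of $H$-periodic maps
\[
x(t,\lambda)=e^{t\Theta}\sum_{j\in\mathbb Z}x_j(\lambda)\,e^{2\pi\mi jt/T}\qquad\text{with}\qquad \|x\|=\sum_j e^{|j|}\sup|x_j|<\infty ,
\]
where the $x_j$ are $\fg^\C$-valued, continuous on $R\le|\lambda|\le\infty$ and holomorphic in the interior. Since $H$ is an automorphism, the bilinear map $e^{-t\Theta}[e^{t\Theta}\cdot,e^{t\Theta}\cdot]$ is entire and $T$-periodic in $t$. Its Fourier coefficients thus decay faster than any exponential, and
\begin{equation}\label{eq:algebra}
\|[x,y]\|\le C\,\|x\|\,\|y\|
\end{equation}
with $C$ independent of $R$. We call $x$ \emph{symmetric} if $\sigma x(t,-\lambda)=x(t,\lambda)=\overline{x(t,\bar\lambda)}$. Let $\cS_R$ be the closed real subspace of symmetric $\fn^\C$-valued maps which vanish at $\lambda=\infty$. Let $\cB$ be the subspace of $\fq$-valued maps independent of $\lambda$. It contains the entire potentials and embeds continuously in $\cP^\infty$.

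\begin{lemma}\label{L:linear}
There are a constant $C$ and an unbounded set $\mathcal R\subset[1,\infty)$ with the following property. For $R\in\mathcal R$ there are linear maps $W:\cS_R\to\cS_R$ and $U:\cS_R\to\cB$, of norm at most $C$, with $L(Wy)=y-Uy$.
\end{lemma}

\begin{proof}
Split $\fn^\C$ into subspaces on which $\ad A$ is a scalar $a\ne0$ and $\Theta$ has a single eigenvalue $\theta$. On the $j$-th Fourier coefficient in such a subspace, $L$ acts as
\[
a\,(\lambda-\lambda_j-N),\qquad \lambda_j=-(\theta+2\pi\mi j/T)/a ,
\]
with $N$ nilpotent and independent of $j$. Altogether only $O(\rho)$ of the $\lambda_j$ lie in the disc of radius $\rho$. So there are $\delta>0$ and an unbounded set $\mathcal R$ such that all $\lambda_j$ have distance at least $\delta$ from the circle $|\lambda|=R$ when $R\in\mathcal R$. On these circles $L$ is invertible on smooth $H$-periodic $\fn^\C$-valued maps, and $(\lambda-\lambda_j-N)^{-1}$ is bounded uniformly in $j$ and $R$. Define
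\[
u=Uy=-\frac1{2\pi\mi}\oint_{|\lambda|=R}JL^{-1}y\;d\lambda,\qquad Wy=L^{-1}(y-u).
\]
Each Fourier coefficient of the integrand is meromorphic outside the circle and is $O(\lambda^{-2})$ at infinity. By the residue theorem
\[
u_j=0\quad\text{if }|\lambda_j|<R,\qquad u_j=\sum_{l\ge0}\frac{1}{l!}N^l\,y_j^{(l)}(\lambda_j)\quad\text{if }|\lambda_j|>R .
\]
Cauchy's estimates give $|u_j|\le C\sup|y_j|$. In the second case we have, near $\lambda_j$,
\[
y_j(\lambda)-u_j=\sum_{l\ge1}\frac1{l!}\bigl((\lambda-\lambda_j)^l-N^l\bigr)\,y_j^{(l)}(\lambda_j),
\]
which is divisible by $\lambda-\lambda_j-N$. So in both cases $(Wy)_j$ is holomorphic outside the circle and vanishes at $\infty$. The maximum principle gives $\sup|(Wy)_j|\le C\sup|y_j|$.

Finally, $L$ commutes with both symmetries. Hence the Laurent series of $JL^{-1}y$ on the circle has coefficients in $\fn$ and is anti-twisted. Therefore $u$ is $\fq$-valued, and $Wy$ is symmetric.
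\end{proof}

\begin{proposition}\label{P:correction}
Let $\mathcal K$ be a compact subset of a finite-dimensional space of entire potentials. For large $R\in\mathcal R$ there are continuous maps $u_R:\mathcal K\to\cB$ with $\sup\|u_R\|=O(R^{-1})$, such that $q+u_R(q)$ is of finite gap for all $q\in\mathcal K$.
\end{proposition}

\begin{proof}
All estimates are uniform in $q\in\mathcal K$. Put $b=-\lambda^{-1}J^{-1}q$. For $u\in\cB$, equation~\eqref{eq:gauge} gives
\[
(\lambda A+q+u).e^b=\lambda A+\beta+e^{-\ad b}u,\qquad \beta=e^{-\ad b}q+\vartheta(\ad b)(b'-q).
\]
The maps $b$ and $\beta$ are symmetric, vanish at $\infty$ and have norm $O(R^{-1})$. For $y\in\cS_R$ let $u=Uy$ and $\hat w=Wy$. A second gauge by $e^{\hat w}$ yields $\lambda A+y+\cN(y)$, where
\[
\cN(y)=e^{-\ad\hat w}\beta+\bigl(e^{-\ad\hat w}e^{-\ad b}-1\bigr)u+\bigl(\vartheta(\ad\hat w)-1\bigr)(y-u).
\]
This is symmetric and vanishes at $\infty$, and $\cN(0)=\beta$. By \eqref{eq:algebra} and Lemma~\ref{L:linear}, the Lipschitz constant of $\cN$ on the ball $\|y\|\le\rho\le1$ is $O(\rho+R^{-1})$. For large $R$ the map $y\mapsto-\cN(y)^\fn$ is therefore a $\frac12$-contraction of a ball of radius $O(R^{-1})$ in $\cS_R$. Its fixed point $y$ depends continuously on $q$, and we set $u_R(q)=Uy$.

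For this $y$ the form $\lambda A+y+\cN(y)$ is $\fz^\C$-valued, so it has the Killing field $A$. Hence $e^{\ad b}e^{\ad\hat w}A$ is a Killing field of $q+u_R(q)$ as in Proposition~\ref{P:fg}(iii).
\end{proof}

\section{The closing condition and its variations}

Fix $s<\infty$ and $1\le m\le2s+1$. Fix also a real, even, monic polynomial $P$ of degree $2r$ which is divisible by $\lambda^2-c$. Let $\Lambda$ be the Lie algebra of twisted polynomials, and let $G_P$ be the simply connected Lie group of the finite-dimensional algebra $\Lambda/P\Lambda$. Let $F_P(t)\in G_P$ solve $F_P^{-1}F_P'=\alpha \bmod P$ with $F_P(0)=1$. We collect all our constraints in the map
\[
\Phi:\cP^s\to G_P\times\exp\fl_m,\qquad \Phi(q)=\bigl(F_P(T),\,\cM_m(q)\bigr).
\]
It is continuous, and smooth on finite-dimensional affine subspaces. The Lie algebra of its target is $\fe=\Lambda/P\Lambda\oplus\fl_m$.

\begin{lemma}\label{L:closing}
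If $\Phi(\tilde q)=\Phi(q)$, then the monodromies of $\tilde q$ and $q$ agree modulo $P$. If in addition $q$ is the potential of a closed curve in $\E$, then the curve with potential $\tilde q$ and the same initial frame is closed, with length $T$ and holonomy $H$.
\end{lemma}

\begin{proof}
The action of $\Lambda/P\Lambda$ on $\fg^\C[\lambda]/P\fg^\C[\lambda]$ integrates to $G_P$, and $F_P$ acts as $F \bmod P$. This proves the first claim. The quotient $\Lambda/(\lambda^2-c)\Lambda$ is the Lie algebra of $G$, with $\alpha$ corresponding to $A+q$. So there is a homomorphism $G_P\to G$ which maps $F_P(t)$ to $\Psi(0)^{-1}\Psi(t)$. Hence the frame of $\tilde q$ satisfies \eqref{eq:holonomy} at $t=0$. It does so for all $t$, because both sides solve the same differential equation.
\end{proof}

Let $I=(0,T/2)$ and $\cV=C_c^\infty(I,\fq)$. We extend the elements of $\cV$ to $H$-periodic maps, which vanish on $[-T/2,0]$.

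\begin{lemma}\label{L:first}
Let $0\ne\ell\in\fe^*$. To every $q\in\cP^s$ one can assign a $\fq$-valued $\Gamma\in W^{-s,2}_{\rm loc}(I)$ and an anti-twisted polynomial $\xi\not\equiv0$ of degree less than $2r+m$, with coefficients in $W^{1-s,2}_{\rm loc}(I)$, such that
\begin{gather}
\ell\bigl(d\Phi(v)\,\Phi^{-1}\bigr)=\int_I\langle\Gamma,v\rangle\,dt\qquad\text{for all }v\in\cV,\label{eq:gradient}\\
\xi'=[\xi,\alpha]+P\,[\Gamma,A].\label{eq:lagrange}
\end{gather}
Along a line $q+\R v$ with $v\in\cV$, the pair $(\xi,\Gamma)$ varies smoothly, and it does not vary to the left of the support of $v$ in $I$.
\end{lemma}

\begin{proof}
Expand rational functions at $\lambda=\infty$. Since $\langle\cdot,\cdot\rangle$ is non-degenerate on $\fk$, $\fp$, $\fm$ and $\R A$, we can write
\[
\ell(x,z)=\res\frac{\langle\eta_0,x\rangle}{P}+\res\langle\zeta_0,z\rangle
\]
with unique anti-twisted polynomials $\eta_0$ and $\zeta_0$, where $\deg\eta_0<2r$, $\deg\zeta_0<m$, and $\zeta_0$ is $\fz$-valued. A dot will denote the derivative in the direction $v$.

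For the first factor, $\dot F_P(T)F_P(T)^{-1}=\int_0^T\Ad_{F_P}v\,dt$. Let $\eta$ be the representative of $\Ad_{F_P}^{-1}\eta_0$ of degree less than $2r$, and let $\eta_{2r-1}$ be its coefficient of $\lambda^{2r-1}$. The contribution to \eqref{eq:gradient} is $\int\langle\eta_{2r-1},v\rangle\,dt$. As $\eta'\equiv[\eta,\alpha] \bmod P$, a comparison of degrees gives
\begin{equation}\label{eq:eta}
\eta'=[\eta,\alpha]-P\,[\eta_{2r-1},A].
\end{equation}

For the second factor, let $q$ at first be smooth. The series $\zeta=e^{-\ad\psi}\zeta_0$ satisfies $\zeta'=[\zeta,\lambda A+h]$, so $\Xi=e^{\ad w}\zeta$ is a formal Killing field. By the choice of $\chi$, the series $\psi$ does not vary between $-T/2$ and the support of $v$ in $I$. Hence $\dot\cM\cM^{-1}=\int_0^Te^{\ad\psi}\dot h\,dt$. Differentiating \eqref{eq:DS} gives
\[
\dot h=e^{-\ad w}v+b'+[\lambda A+h,b],\qquad b=\vartheta(\ad w)\,\dot w ,
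\]
and $b$ vanishes near $0$ and $T$. After an integration by parts the terms with $b$ cancel in $\int_0^T\langle\zeta,\dot h\rangle\,dt$. So the contribution to \eqref{eq:gradient} is $\int\langle\res\Xi,v\rangle\,dt$.

Now set
\[
\xi=P\,\Xi_+-\eta,\qquad \Gamma=(\res\Xi+\eta_{2r-1})^\fn .
\]
Then \eqref{eq:gradient} holds, and \eqref{eq:lagrange} follows from \eqref{eq:plus} and \eqref{eq:eta}. The coefficient of $\lambda^j$ in $\Xi$ is a polynomial of weight at most $m-1-j$ in the $w_i$ and $\psi_i$. By Lemma~\ref{L:rough} and \eqref{eq:mult}, $\xi$ and $\Gamma$ extend to $\cP^s$ with the stated regularity, and all identities persist by continuity. If $\zeta_0\ne0$, then $\xi$ has the same leading coefficient as $\zeta_0$. Otherwise $\xi=-\eta$, which is non-zero for every $t$.
\end{proof}

Fix $q\in\cP^s$, and for $\tilde q$ near $q$ put
\begin{equation}\label{eq:phi}
\varphi(\tilde q)=\log\bigl(\Phi(\tilde q)\,\Phi(q)^{-1}\bigr)\in\fe .
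\end{equation}
We write $d\varphi$ and $d^2\varphi$ for its derivatives at $q$ along $\cV$. The next lemma is the central step.

\begin{lemma}\label{L:second}
Suppose that $q$ has no polynomial Killing field on $I$ with leading coefficient $A$. If $0\ne\ell\in\fe^*$ and $\ell\circ d\varphi=0$, then $\ell\circ d^2\varphi$ is positive definite on subspaces of $\cV$ of arbitrarily large dimension.
\end{lemma}

\begin{proof}
\emph{Step 1: the Killing field.} By \eqref{eq:gradient} we have $\Gamma=0$, so $\xi'=[\xi,\alpha]$ on $I$. Repeated use of \eqref{eq:mult} shows $\xi\in W^{s+1,2}_{\rm loc}(I)$. Let $B=\xi_d$ be the highest coefficient which does not vanish identically. The coefficient of $\lambda^{d+1}$ in the equation gives $B\in\fz$. That of $\lambda^d$ then gives $B'\in\fz\cap\fn=0$, so $B$ is constant. If $d$ were even, then $B\in\fz\cap\fp=\R A$, contrary to the hypothesis. Hence
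\[
d\text{ is odd}\qquad\text{and}\qquad 0\ne B\in\fm .
\]
Moreover $[B,\fq]\neq0$. Otherwise $B$ would act trivially on $\fp$ by \eqref{eq:rankone}.

\emph{Step 2: the second variation.} Along the line $q+\epsilon v$ we have $\partial_\epsilon\Phi\,\Phi^{-1}=\vartheta(-\ad\varphi)\,\partial_\epsilon\varphi=\partial_\epsilon\varphi+O(\epsilon^2)$. Differentiating \eqref{eq:gradient} and \eqref{eq:lagrange}, with $y=\dot\xi$, we obtain
\begin{gather}
\ell\bigl(d^2\varphi(v,v)\bigr)=\int_I\langle\dot\Gamma,v\rangle\,dt,\notag\\
y'=[y,\alpha]+[\xi,v]+P\,[\dot\Gamma,A].\label{eq:jacobi}
\end{gather}
Here $\deg y<2r+m$, the distribution $\dot\Gamma$ is $\fn$-valued, and both vanish to the left of the support of $v$. We claim that, for fixed $v$, these conditions determine $\dot\Gamma\in W^{-s,2}_{\rm loc}$ as a continuous function of the data $q\in W^{s,2}_{\rm loc}$, $\xi\in W^{s+1,2}_{\rm loc}$ and $P$.

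To see this, divide with remainder: $y=y^0+Py^1$ and $\xi=\xi^0+P\xi^1$. Modulo $P$, equation~\eqref{eq:jacobi} is a linear ordinary differential equation for $y^0$ with zero initial value. It determines $y^0\in W^{s+1,2}_{\rm loc}$ continuously. Put $y^1_{-1}=\dot\Gamma+y^0_{2r-1}$ and note that $y^1_m=\xi^1_m=0$. The rest of \eqref{eq:jacobi} then reads
\[
(y^1_j)'=[y^1_{j-1},A]+[y^1_j,q]+[\xi^1_j,v],\qquad j=m,\dots,0 .
\]
Its $\fz$-component gives $(y_j^1)^\fz$ from $(y_j^1)^\fn$ by an integration. Its $\fn$-component then gives $(y^1_{j-1})^\fn$. By \eqref{eq:mult}, multiplication $W^{a,2}_{\rm loc}\times W^{s,2}_{\rm loc}\to W^{a-1,2}_{\rm loc}$ is continuous for $1-s\le a\le s+1$. Descending induction thus determines $y^1_j\in W^{s+2-m+j,2}_{\rm loc}$ for $0\le j<m$, and finally $(y^1_{-1})^\fn\in W^{s+1-m,2}_{\rm loc}$, all continuously. As $m\le2s+1$, the claim follows.

\emph{Step 3: rescaling.} Fix $t_0\in I$. For $v\in C_c^\infty((0,1),\fq)$ and small $\epsilon>0$ let $v_\epsilon(t)=v((t-t_0)/\epsilon)$, and let $(y,\dot\Gamma)$ belong to $v_\epsilon$. Then
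\[
\epsilon^{d-1}y(t_0+\epsilon t,\lambda/\epsilon)\qquad\text{and}\qquad\epsilon^{d-2r}\,\dot\Gamma(t_0+\epsilon t)
\]
solve \eqref{eq:jacobi} on $(0,1)$ for $v$ and the data
\[
\epsilon\,q(t_0+\epsilon t),\qquad \epsilon^d\,\xi(t_0+\epsilon t,\lambda/\epsilon),\qquad \epsilon^{2r}P(\lambda/\epsilon).
\]
As $\epsilon\to0$ these data converge to $0$, $\lambda^dB$ and $\lambda^{2r}$ in the topologies of Step~2. Hence
\begin{equation}\label{eq:limit}
\epsilon^{d-2r-1}\,\ell\bigl(d^2\varphi(v_\epsilon,v_\epsilon)\bigr)\longrightarrow\int_0^1\langle\Gamma_0,v\rangle\,dt ,
\end{equation}
where $\Gamma_0$ is determined by the limit equation $Ly=\lambda^d[B,v]-\lambda^{2r}J\Gamma_0$.

\emph{Step 4: the limit form.} Let $D=-J^{-1}\frac{d}{dt}$, so that $L=J(\lambda-D)$ on $\fn$-valued maps. Take $v=D^{2r}u$ with $u\in C_c^\infty((0,1),\fq)$. The limit equation is solved by
\[
\Gamma_0=J^{-1}D^d[B,u],\qquad y=J^{-1}\,\frac{\lambda^dD^{2r}-\lambda^{2r}D^d}{\lambda-D}\,[B,u],
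\]
where the quotient is a polynomial in $\lambda$ and $D$. The operator $D$ is formally symmetric. With the odd number $l=d+2r$, the limit in \eqref{eq:limit} is therefore
\[
-\int_0^1\langle Su^{(l)},u\rangle\,dt,\qquad S=J^{-l-1}\ad B|_\fq .
\]
The endomorphism $S$ of $\fq$ is skew, and it is non-zero by Step~1. So $S\frac{d^l}{dt^l}$ is a non-zero symmetric operator, and its quadratic form does not vanish on the test functions of any subinterval. The reflection of that subinterval changes the sign of the form, because $l$ is odd. Test functions with disjoint supports thus span subspaces of any finite dimension on which the limit form is positive definite. On such a subspace the convergence \eqref{eq:limit} is uniform on the unit sphere. This proves the lemma.
\end{proof}

The following lemma is in essence due to Agrachev and Sarychev \cite{AS}, compare \cite[Chapter~20]{ASbook}. We prove it in the form that we need.

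\begin{lemma}\label{L:regular}
Under the hypothesis on $q$ in Lemma~\ref{L:second}, there is a finite-dimensional subspace $V\subset\cV$ such that $q$ is a limit of zeros of $\varphi|_{q+V}$ at which $\varphi|_{q+V}$ is a submersion.
\end{lemma}

\begin{proof}
Let $\cV_0$ be the kernel and $Y$ the cokernel of $d\varphi$, and let $V_1$ be a complement of $\cV_0$ in $\cV$. If $Y=0$, take $V=V_1$. Otherwise let $\cH:\cV_0\to Y$ be the quadratic map induced by $\frac12d^2\varphi$. Call two vectors \emph{orthogonal} if the polarisation of $\cH$ vanishes on them. The vectors orthogonal to a finite set form a subspace of finite codimension. Say that a finite family \emph{positively spans} a space if its non-negative combinations fill that space. This is an open condition on the family.

We claim that for every quotient $\bar Y$ of $Y$ there are finitely many pairwise orthogonal vectors whose images under the induced map $\bar\cH:\cV_0\to\bar Y$ positively span $\bar Y$. We use induction on $\dim\bar Y$, the case $\bar Y=0$ being trivial. For a subspace $\cV'\subset\cV_0$ of finite codimension, let $\Omega(\cV')$ be the closure of the set of unit vectors in $\bar\cH(\cV')$. By Lemma~\ref{L:second} it meets every closed hemisphere. By compactness, so does the intersection $\Omega$ of all the $\Omega(\cV')$. Hence $0$ lies in the convex hull of $\Omega$, and so some $\omega_1,\dots,\omega_p\in\Omega$ positively span a subspace $Y_0\neq0$.

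The induction hypothesis for $\bar Y/Y_0$ gives orthogonal vectors $v_i$ such that the $\bar\cH(v_i)$ and the $\omega_j$ together positively span $\bar Y$. By the definition of $\Omega$ we can successively choose $u_1,\dots,u_p\in\cV_0$, each orthogonal to all vectors chosen before, with $\bar\cH(u_j)$ arbitrarily close to $\omega_j$. The $v_i$ and the $u_j$ prove the claim.

Now let $v_1,\dots,v_N$ be such a family for $Y$ itself. Then $\sum(x_i^*)^2\,\cH(v_i)=0$ for some numbers $x_i^*>0$. The map
\[
(\epsilon,x,z)\mapsto\epsilon^{-2}\,\varphi\Bigl(q+\epsilon\sum x_iv_i+\epsilon^2z\Bigr),\qquad x\in\R^N,\ z\in V_1,
\]
extends smoothly to $\epsilon=0$, with the value $d\varphi(z)+\frac12d^2\varphi(\sum x_iv_i,\sum x_iv_i)$. This value projects to $\sum x_i^2\,\cH(v_i)$ in $Y$. So it vanishes at some point $(x^*,z^*)$, and its derivative in $(x,z)$ is surjective there. By the implicit function theorem such a zero persists for small $\epsilon>0$. Take for $V$ the span of $V_1$ and the $v_i$.
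\end{proof}

\section{Finite gap curves in space forms}

\begin{proposition}\label{P:dense}
Let $s\in\{0,1,\dots,\infty\}$, let $m\le2s+1$ be a positive integer, and let $q\in\cP^s$. After a suitable translation of $t$, there are finite gap potentials $q_\nu\to q$ in $\cP^s$ with $\Phi(q_\nu)=\Phi(q)$.
\end{proposition}

\begin{proof}
We may assume that $q$ is not of finite gap. By Proposition~\ref{P:fg}, some point has no neighbourhood carrying a polynomial Killing field with leading coefficient $A$. We translate $t$ so that this point lies in $I$. Then Lemma~\ref{L:regular} applies. If $s=\infty$ we apply it with a large finite $s$; the convergence it gives takes place in $q+V$, and hence in $\cP^\infty$.

Let $\mathcal U\subset\cP^s$ be an open neighbourhood of $q$ on which the map $\varphi$ of \eqref{eq:phi} is defined. By Lemma~\ref{L:regular} there are $q_*\in\mathcal U$ and a linear map $\fe\to\cV$, $x\mapsto v_x$, with $\varphi(q_*+v_x)=x+o(|x|)$. Choose $\rho>0$ such that
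\[
q_*+v_x\in\mathcal U\quad\text{and}\quad|\varphi(q_*+v_x)-x|\le\rho/2\qquad\text{for }|x|\le\rho .
\]
Convolution with a narrow Gaussian maps this family into a finite-dimensional space of entire potentials. Proposition~\ref{P:correction} then gives a continuous family $\tilde q_x$, $|x|\le\rho$, of finite gap potentials, uniformly as close to $q_*+v_x$ in $\cP^s$ as we wish. By compactness we can arrange that $\tilde q_x\in\mathcal U$ and $|\varphi(\tilde q_x)-x|\le\rho$. By Brouwer's theorem the map $x\mapsto x-\varphi(\tilde q_x)$ has a fixed point in the ball $|x|\le\rho$. At this point $\Phi(\tilde q_x)=\Phi(q)$. Since $\mathcal U$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{theorem}\label{T:main}
Let $\E$ be a space form, let $k\in\{2,3,\dots,\infty\}$, and let $\gamma$ be a closed unit speed $W^{k,2}$-curve in $\E$. Let $m\le2k-3$ and $N$ be positive integers, and let $\lambda_1,\dots,\lambda_p\in\C$. Then there are closed unit speed finite gap curves $\gamma_\nu\to\gamma$ in $W^{k,2}$ such that, for a suitable base point on $\gamma$,
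\begin{itemize}
\item[(i)] $\gamma_\nu$ has the same length and the same holonomy as $\gamma$;
\item[(ii)] $\gamma_\nu$ has the same conserved quantities $\cM_m$ as $\gamma$, and in particular the same energies $E_j$ for $j\le m$;
\item[(iii)] the difference of the monodromies of $\gamma_\nu$ and $\gamma$ vanishes to order at least $N$ at each $\lambda_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{P:dense} to the potential of $\gamma$, with $s=k-2$ and
\[
P=(\lambda^2-c)\prod_{i=1}^p(\lambda^2-\lambda_i^2)^N(\lambda^2-\bar\lambda_i^2)^N .
\]
Let $\gamma_\nu$ be the curve with potential $q_\nu$ and the same initial frame as $\gamma$. By Lemma~\ref{L:closing} and the definition of $\Phi$, it is closed and satisfies (i)--(iii). By Lemma~\ref{L:frame} it converges to $\gamma$.
\end{proof}

In dimensions two and three, the spectral curve of \cite{KK2} is $\mu^2-\Delta(\lambda)\mu+1=0$, where $\Delta$ is the trace of the $2\times2$ monodromy. Its branch points and singularities lie over the zeros of $\Delta^2-4$.

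\begin{corollary}\label{C:branch}
Let $\E$ be $\R^n$, $\mathbb S^n$ or $\mathbb H^n$ with $n\in\{2,3\}$, and let a closed disc in $\C$ be given. The curves $\gamma_\nu$ of Theorem~\ref{T:main} can be chosen so that, in addition, $\Delta_\nu^2-4$ and $\Delta^2-4$ have the same zeros in this disc, with the same multiplicities.
\end{corollary}

\begin{proof}
By Remark~\ref{R:three}, $\Delta^2-1$ is the trace of $M$ on a summand $\mathfrak{sl}_2(\C)$ of $\fg^\C$, up to the fixed shift of $\lambda$ used in \cite{KK2}. The function $\Delta^2-4$ does not vanish identically, by the asymptotics of the monodromy in \cite{KK1}. Include its finitely many zeros in the disc among the $\lambda_i$, and take $N$ larger than their orders. By (iii) they are zeros of $\Delta_\nu^2-4$ of the same orders. Since $\Delta_\nu^2\to\Delta^2$ locally uniformly, Hurwitz's theorem excludes further zeros in the disc for large $\nu$.
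\end{proof}

\begin{remark}\label{R:sharp}
The restrictions on $m$ are needed already for plane curves. There the $E_j$ are the mKdV Hamiltonians. So $E_{2s+1}$ is a non-zero multiple of $\int(\kappa^{(s)})^2\,dt$ plus the integral of a polynomial in lower derivatives of the curvature $\kappa$. In particular $E_{2k-3}$ is the last energy defined on $W^{k,2}$.

It also follows that $E_{2s+1}$ is unbounded on every non-empty $C^{s+1}$-open set of smooth closed immersed curves. Hence for each $N$ the closed set of curves with $|E_j|\le N^j$ for all $j$ is nowhere dense in the $C^\infty$-topology. By Proposition~\ref{P:fg} every finite gap curve lies in one of these sets. By Baire's theorem, for a generic smooth closed plane curve there is no finite gap curve with all the same energies. Theorem~\ref{T:main} therefore fails for $m=\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASbook}
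A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control theory from the geometric viewpoint}, Encyclopaedia of Mathematical Sciences, vol.~87, Springer, 2004.

\bibitem{AS}
A.~A. Agrachev and A.~V. Sarychev, \emph{Abnormal sub-Riemannian geodesics: Morse index and rigidity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 635--690.

\bibitem{Anco}
S.~C. Anco, \emph{Group-invariant soliton equations and bi-Hamiltonian geometric curve flows in Riemannian symmetric spaces}, J. Geom. Phys. \textbf{58} (2008), 1--37.

\bibitem{DM}
P.~Djakov and B.~Mityagin, \emph{1D Dirac operators with special periodic potentials}, arXiv:1007.3234.

\bibitem{DS}
V.~G. Drinfeld and V.~V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{GK}
B.~Gr\'ebert and T.~Kappeler, \emph{Density of finite gap potentials for the Zakharov--Shabat system}, Asymptot. Anal. \textbf{33} (2003), 1--8.

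\bibitem{Gri}
P.~G. Grinevich, \emph{Approximation theorem for the self-focusing nonlinear Schr\"odinger equation and for the periodic curves in $\mathbf R^3$}, Phys. D \textbf{152/153} (2001), 20--27.

\bibitem{Has}
H.~Hasimoto, \emph{A soliton on a vortex filament}, J. Fluid Mech. \textbf{51} (1972), 477--485.

\bibitem{KK1}
S.~Klein and M.~Kilian, \emph{On closed finite gap curves in spaceforms I}, SIGMA \textbf{16} (2020), 011, 29 pages.

\bibitem{KK2}
S.~Klein and M.~Kilian, \emph{On closed finite gap curves in spaceforms II}, arXiv:1901.03242.

\bibitem{LP}
J.~Langer and R.~Perline, \emph{Curve motion inducing modified Korteweg--de Vries systems}, Phys. Lett. A \textbf{239} (1998), 36--40.

\bibitem{SW}
J.~A. Sanders and J.~P. Wang, \emph{Integrable systems in $n$-dimensional Riemannian geometry}, Mosc. Math. J. \textbf{3} (2003), 1369--1393.

\bibitem{Wolf}
J.~A. Wolf, \emph{Spaces of constant curvature}, sixth ed., AMS Chelsea Publishing, 2011.

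\end{thebibliography}

\end{document}
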